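\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\E}{\mathbb{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Id}{\mathrm{Id}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Var}{Var}

\begin{document}
\title{Estimating Peer Influence with Inferred Latent Locations:\\
A Short Proof by Projection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Latent homophily confounds observational estimates of social influence. A
theorem of McFowland and Shalizi says that, in a stochastic block model,
controlling for estimated communities makes least squares consistent, with a
bias of the order of the probability of mislabeling any node. We prove this
with one orthogonal projection and the Cauchy--Schwarz inequality. The same
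argument covers their theorem for continuous latent spaces. It also makes
explicit a non-collinearity condition which the original proof uses without
stating. We show that consistency can fail without such a condition, while the
bias bound, conditional on the network, holds without it in a Gaussian version
of their model.
\end{abstract}

\section{Introduction: Removing Homophily by Projection}

Friends tend to behave alike, and there are two familiar reasons why. One of
them may be responding to the other, which is {\bf social influence}; or they
may have become friends because they were similar already, which is
{\bf homophily}. \citet{ST} showed that observational data generally cannot
tell these apart when the traits behind the homophily are latent, and suggested
recovering those traits from the network. \citet{MS}, hereafter MS, turned the
suggestion into a theorem. Suppose the network follows a stochastic block model,
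and an algorithm recovers all its communities except with probability
$\delta(n)\to0$. Their Theorem~1 says that ordinary least squares (OLS), with the
estimated communities as controls, is then asymptotically unbiased and
consistent for the influence coefficient. The bias is $O(\delta(n))$, which is
exponentially small for a minimax algorithm. Their Theorem~2 is a companion
result for continuous latent spaces.

The proof in MS goes through five lemmas. It enumerates paths in the causal
graph, unrolled over time, to write the confounding in terms of conditional
covariances between latent locations. It then bounds these by the law of total
covariance, once for each type of network model.

In this paper we avoid both steps. Least squares depends on its controls only
through the subspace they span. The bias is therefore governed by the
{\em distance} from the latent term to that subspace, however the latent traits
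found their way into the neighbors' behavior. When the communities are right,
the distance is zero.

One point about the statement must be made at the outset. An OLS coefficient is
a ratio. MS bound its numerator and absorb its denominator into the $O(\cdot)$,
which presumes a well-conditioned regression. We keep the denominator in view,
and obtain all the conclusions of their theorem when the regression is well
conditioned. Some such proviso is unavoidable: read with none, the claim of
consistency is false.

Section~\ref{sec:setting} gives the assumptions and Section~\ref{sec:control} the
results. Section~\ref{sec:gauss}, on which those results do not depend, examines
the denominator in a concrete model. Section~\ref{sec:discussion} discusses
related work and limitations. Proofs are in \S\ref{sec:proofs}, and the whole
proof of the main theorem is \S\ref{sec:mainproof}.

\section{Setting and Assumptions}
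\label{sec:setting}

We observe a network on $n$ nodes, directed or not, with adjacency matrix $A$,
and a vector of behaviors $Y_t\in\mathbb{R}^n$ at each of finitely many times.
Node $i$ has a latent location $C_i\in\mathbb{R}^d$, which governs its ties, and
other latent attributes $X_i$, which do not. These are the rows of the matrices
$C$ and $X$. Let $W$ be $A$ with each non-zero row divided by its sum, so that
$Z=WY_t$ is the vector of peer averages. The structural equation is
\begin{equation}
Y_{t+1}=\alpha_0\mathbf{1}+\alpha_1Y_t+\beta WY_t+C\gamma_1+X\gamma_2
+\epsilon_{t+1}. \label{eq:structural}
\end{equation}
Let $\hat C$ be an estimate of $C$ computed from $A$\footnote{For a randomized
algorithm, condition on its seed whenever we condition on $A$.}. Fix $t$, and let
$\hat\beta$ be the coefficient of $Z$ in the OLS regression of $Y_{t+1}$ on $Z$
and the controls $\mathbf{1},Y_t,\hat C$. Write
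\[
H=\text{the span of the controls in }\mathbb{R}^n,\qquad S=\dist(Z,H)^2,
\]
and let $\F$ be the $\sigma$-field generated by $(A,C,Y_t)$. We assume the
following.

\begin{itemize}
\item[(A1)] {\em Linear independence.} $S>0$ with probability tending to
one\footnote{MS assume independent regressors outright. We allow rare
exceptions, such as the empty graph. When $S=0$ the estimate is undefined, and we
leave that event out of expectations by setting $\hat\beta-\beta=1/S=0$ on it.}.
\item[(A2)] {\em Exogeneity.} $\E[X\gamma_2+\epsilon_{t+1}\mid\F]$ is a fixed
linear combination of $\mathbf{1}$, $Y_t$ and the columns of $C$ and $\hat C$.
The remainder $u$ satisfies $\Var[u\mid\F]\preceq\sigma^2\Id$ for a constant
$\sigma$.
\end{itemize}
Collecting terms in \eqref{eq:structural}, there is then a fixed vector $\gamma$
such that
\begin{equation}
Y_{t+1}=\beta Z+h+C\gamma+u,\qquad h\in H,\qquad \E[u\mid\F]=0.
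\label{eq:reduced}
\end{equation}
We call $B=\E[\hat\beta\mid\F]-\beta$ the {\bf conditional bias}. Throughout, $c$
and $K$ are positive constants which do not depend on $n$ and may change from
line to line.

\subsection{Discussion on the General Setting}

Assumption (A2) is our rendering of three assumptions of MS: that $\epsilon$ is
strictly exogenous, that the controls screen $X_i$ off from the neighbors'
behavior, and that the relevant conditional expectations are linear. They write
the first two one node or one pair at a time. We condition on the regressors
jointly, as the usual argument for the unbiasedness of OLS does even when $C$ is
known. The variance bound, which MS leave implicit, holds for uncorrelated errors
with bounded variances.

The denominator of $\hat\beta$ is $S$. We call a function $\kappa$ of $A$ a
{\bf design bound} if
\begin{equation}
\E[n/S\mid A,C]\le\kappa^2, \label{eq:kappa}
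\end{equation}
and call the design {\bf well conditioned} if $\kappa$ can be taken to be a
constant, free of $n$. This holds, for instance, if the residual variance $S/n$ of
the peer averages is bounded away from zero. By (A1) and Markov's inequality, it
implies $S\to\infty$ in probability. MS use a condition of this kind in the first
step of the proof of their Theorem~1, where the bias is taken to have the order of
a covariance.

\subsection{The Latent Communities Setting}

Here each node belongs to one of $k$ communities, and ties form independently,
with probability $w_{ab}$ between members of communities $a$ and $b$. The vectors
$C_i$ and $\hat C_i$ consist of $k-1$ dummy variables. Let $M$ be the number of
mislabeled nodes, minimized over permutations of the labels, and put
\[
\delta(n)=\Pr(M>0),\qquad \pi(A)=\Pr(M>0\mid A).
\]
Since $\E[\pi(A)]=\delta(n)$, we have $\pi(A)=O_P(\delta(n))$.

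MS refer to a set of restrictions from \citet{GMZZ} as the ``GMZZ conditions''.
Chiefly, $k$ is fixed, the communities have comparable sizes, and tie
probabilities within and between communities are separated by fixed constants. A
{\em minimax algorithm} is one attaining the rate of \citet[Theorem~1.1]{ZZ} for
the expected proportion of errors. Under these conditions this means that, for
large $n$,
\begin{equation}
\E[M/n]\le e^{-cn}. \label{eq:minimax}
\end{equation}
We use the conditions and the algorithm only through \eqref{eq:minimax}.

\subsection{The Continuous Latent Space Setting}

Here the $C_i$ lie in a compact set, and the probability of a tie decreases with
distance. We measure the error in the locations by
\[
e_n^2=\min_{\phi\text{ affine}}\ \frac1n\sum_{i=1}^n\|C_i-\phi(\hat C_i)\|^2 .
\]
For the maximum likelihood estimate, under what they call the ``Asta
conditions'', MS take from \citet{Asta} the bound
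\begin{equation}
\Pr\Big(\max_i\|\hat C_i-C_i\|\ge x\Big)\le P(n,1/x)\,e^{-cn^2x},\qquad x>0,
\label{eq:asta}
\end{equation}
with $P$ a polynomial. We have not verified \eqref{eq:asta}, and the later paper
of \citet{SA} states convergence only in Kullback--Leibler divergence. We
therefore list it as a hypothesis, and show that any polynomial rate for $e_n$
serves as well.

\section{Control of Confounding}
\label{sec:control}

Both theorems come from one deterministic quantity attached to the sample, the
distance $D=\dist(C\gamma,H)$ from the latent term to the span of the controls.

\begin{lemma}\label{lem:projection}
Under {\rm(A1)} and {\rm(A2)},
\[
|B|\le\frac{D}{\sqrt S},\qquad
\E\big[(\hat\beta-\beta)^2\mid\F\big]\le\frac{D^2+\sigma^2}{S}.
\]
\end{lemma}

\subsection{Control of Confounding with Latent Communities}

Let $g$ be the largest difference between the values which $\gamma^TC_i$ takes in
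two communities.

\begin{theorem}\label{thm:blocks}
Assume {\rm(A1)} and {\rm(A2)}, and let the communities be estimated with error
rate $\delta(n)$. If the design is well conditioned, then
\[
|\E[\hat\beta]-\beta|\le g\kappa\,\delta(n).
\]
If also $\delta(n)\to0$, then $\hat\beta$ is asymptotically unbiased and
consistent. Under the GMZZ conditions, with a minimax algorithm, the bias is
exponentially small in $n$.

Whether or not the design is well conditioned:
\begin{enumerate}
\item[\rm(i)] $B=0$ outside an event of probability $\delta(n)$;
\item[\rm(ii)] $|\E[\hat\beta\mid A]-\beta|\le g\kappa\,\pi(A)$ for any design
bound $\kappa$, wherever it is finite;
\item[\rm(iii)] $\hat\beta$ is consistent if $\delta(n)\to0$ and $S\to\infty$ in
probability.
\end{enumerate}
\end{theorem}

The first paragraph is Theorem~1 of MS. By (ii), the bias given $A$ stays
exponentially small in probability even if $\kappa$ grows at any subexponential
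rate.

{\em Note:} The quantity which MS actually bound is the covariance, given $A$,
between a peer average and the error due to the estimated location. A reader who
prefers to measure confounding that way needs neither (A2) nor a design bound.
The following does the work of their Lemmas 2, 4 and 5.

\begin{proposition}\label{prop:cov}
In model \eqref{eq:structural}, let $C_i$, $\E[Y_{i,1}\mid A,C]$ and
$\E[\gamma_2^TX_i+\epsilon_{i,s}\mid A,C]$ be bounded uniformly in $i$, $s$ and
$n$. Then, for any $\gamma_0$,
\[
\E\,\big|\Cov[Z_i,\ \gamma_1^TC_i-\gamma_0^T\hat C_i\mid A]\big|
\le K\,\E\|C_i-\hat C_i\|.
\]
\end{proposition}

With the labels of $\hat C$ matched to those of $C$, as in the proofs of MS, the
right-hand side is $O(\delta(n))$.

\subsection{Control of Confounding with Continuous Latent Space}

\begin{theorem}\label{thm:space}
Assume {\rm(A1)} and {\rm(A2)}, a well-conditioned design, and locations in a
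compact set. Then
\[
|\E[\hat\beta]-\beta|\le\kappa\|\gamma\|\,\E[e_n],\qquad
\E[(\hat\beta-\beta)^2]\le\kappa^2\big(\|\gamma\|^2\E[e_n^2]+\sigma^2/n\big).
\]
Hence $\hat\beta$ is consistent, with polynomially small bias, whenever
$\E[e_n^2]$ is polynomially small. This is so under \eqref{eq:asta}.
\end{theorem}

\section{A Gaussian Example}
\label{sec:gauss}

Good conditioning should not be taken for granted. Exact recovery of communities
needs growing degrees, and, as \citet{HL24} explain, averages over many neighbors
are nearly collinear with the other regressors. We therefore check what happens
when {\em nothing} is assumed about $S$.

Let the network be undirected and without loops. Let the labels be independent
draws from a fixed distribution giving positive probability to each of $k\ge2$
communities. Take $w=p_nw^0$, where $(\log n)/n\le p_n\le1$, and $w^0$ is a fixed
symmetric matrix with distinct rows and entries in $(0,1)$. The fixed affinity
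matrices of MS correspond to $p_n=1$. Finally, let
\[
Y_t=\mu+\xi,\qquad \xi\sim N(0,\tau^2\Id)\text{ independent of }(A,C,\mu),
\]
with $\tau>0$ fixed and $\mu$ any random vector. This and (A2) both hold, for
example, if $t=1$ and $Y_1=C\theta+X\gamma_2+\xi$, where $X$, $\xi$ and
$\epsilon_2$ have i.i.d.\ Gaussian entries and are independent of each other and
of $(A,C)$.

\begin{proposition}\label{prop:gauss}
In this model, assume {\rm(A2)} and $\delta(n)\to0$.
\begin{enumerate}
\item[\rm(a)] {\rm(A1)} holds, and $\E[1/S\mid A,C]\le Kp_n$ for all $A$ in a set
of probability tending to one. So $\hat\beta$ is consistent if $p_n\to0$.
\item[\rm(b)] If $p_n=1$, then $\E[\hat\beta\mid A]-\beta=O_P(\delta(n))$.
\item[\rm(c)] If $p_n=1$, $\mu=0$, $\gamma_2=0$, and
$\epsilon_{t+1}\sim N(0,\Id)$ is independent of $\F$, then $\hat\beta$ is not
consistent.
\end{enumerate}
\end{proposition}

Part (b) gives the rate claimed by MS, conditional on $A$ as in their proof, with
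no design condition. Part (c) includes two equally likely communities, with tie
probabilities $3/4$ within and $1/4$ between, observed at two times. So the GMZZ
conditions alone do not give consistency, even when the communities are known.

\section{Discussion}
\label{sec:discussion}

The ingredients of our proof are old. Partialling out the controls is due to
\citet{FW} and \citet{Lovell}, and bounding omitted-variable bias by a ratio of
residual norms is standard in sensitivity analysis \citep{CH}. That exactly
recovered groups can be treated as known is used by \citet{BM} for panel data, and
by \citet{MSZ} for network formation. \citet{LL} treat network effects in
regression through an estimated subspace. Our contribution is to notice that these
ideas replace the whole of the argument in MS.

The closest later work extends MS to other models. \citet{NWP} bound and correct
the bias for random dot product graphs. \citet{CP} give limit theorems for network
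autoregressions with estimated embeddings. \citet{HL26} compare plug-in estimators
with oracle ones in a simultaneous model. These papers rest on error bounds for
estimated embeddings, while Theorem~\ref{thm:blocks} needs no perturbation
analysis. The phenomenon in Proposition~\ref{prop:gauss}(c) is the one
\citet{HL24} establish for the simultaneous linear-in-means model; we have only
carried it over to the lagged model.

Three limitations deserve mention.
\begin{enumerate}
\item Assumption (A2) is substantive. It can fail once $X_i$ has had time to reach
the neighbors of $i$ through their behavior.
\item We regress on one transition. If consecutive transitions are pooled, one
period's noise enters the next period's regressors, and strict exogeneity fails
even with $C$ known. Proposition~\ref{prop:cov} still applies in each period, and
on $\{M=0\}$ the pooled estimate equals the one using the true communities, since
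the controls span the same space.
\item The design bound may grow with $n$. We have shown that the rate $\delta(n)$
survives this only in the model of Proposition~\ref{prop:gauss}(b). Elsewhere our
bound carries the factor $\kappa$.
\end{enumerate}

\section{Proofs}
\label{sec:proofs}

\subsection{The Main Theorem}
\label{sec:mainproof}

\begin{proof}[Proof of Lemma~\ref{lem:projection}]
Suppose $S>0$, and let $r$ be the component of $Z$ orthogonal to $H$. It is
$\F$-measurable, and $r^TZ=\|r\|^2=S$. The OLS residual is orthogonal to $Z$ and
to $H$, hence to $r$, so $r^TY_{t+1}=\hat\beta S$. By \eqref{eq:reduced},
\begin{equation}
\hat\beta-\beta=\frac{r^TC\gamma}{S}+\frac{r^Tu}{S}. \label{eq:identity}
\end{equation}
Given $\F$, the second term has mean zero and variance at most $\sigma^2/S$, so the
first term is $B$. Subtracting from $C\gamma$ its projection on $H$ does not change
$r^TC\gamma$. Thus $|r^TC\gamma|\le\sqrt S\,D$ by Cauchy--Schwarz.
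\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:blocks}]
Every vector which is constant on each estimated community lies in $H$. Give each
estimated community the value of $\gamma^TC_i$ in the true community matched to
it. The resulting vector differs from $C\gamma$ in at most $M$ coordinates, by at
most $g$ in each. Hence $D\le g\sqrt M$, and by Lemma~\ref{lem:projection}
\begin{equation}
|B|\le g\sqrt{M/S}\le g\sqrt{n/S}\;\mathbf{1}\{M>0\}. \label{eq:bias}
\end{equation}
This gives (i). Since $M$ is a function of $(A,C)$, \eqref{eq:kappa} and Jensen's
inequality give $\E[\,|B|\mid A,C]\le g\kappa\,\mathbf{1}\{M>0\}$. Averaging over
$C$ given $A$ yields (ii). For constant $\kappa$, averaging over $A$ as well yields
the bound $g\kappa\,\delta(n)$. (The means of $\hat\beta$ exist by the second
inequality of the lemma.) Under \eqref{eq:minimax},
$\delta(n)\le\E[M]\le ne^{-cn}$.

Finally, $D=0$ when $M=0$. So for any $x,s>0$, Chebyshev's inequality given $\F$
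shows that
\[
\Pr(|\hat\beta-\beta|>x)\le\delta(n)+\Pr(S\le s)+\frac{\sigma^2}{x^2s}.
\]
Letting $n\to\infty$ and then $s\to\infty$ proves (iii), which includes the
well-conditioned case.
\end{proof}

\subsection{Continuous Locations and the Covariance Bound}

\begin{proof}[Proof of Theorem~\ref{thm:space}]
For affine $\phi$, the vector with entries $\gamma^T\phi(\hat C_i)$ lies in $H$, so
$D\le\|\gamma\|\sqrt n\,e_n$. As $e_n$ is a function of $(A,C)$, both inequalities
follow from Lemma~\ref{lem:projection} and \eqref{eq:kappa}. Taking $\phi=0$ shows
that $e_n\le K$ always. Taking $\phi$ to be the identity, and $x=1/n$ in
\eqref{eq:asta}, gives $\E[e_n^2]\le n^{-2}+K^2P(n,n)e^{-cn}$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:cov}]
Let $m_s=\max_j|\E[Y_{j,s}\mid A,C]|$. The rows of $W$ are non-negative and sum to
at most one, so \eqref{eq:structural} gives
$m_{s+1}\le K+(|\alpha_1|+|\beta|)m_s$. Hence $z=\E[Z_i\mid A,C]$ satisfies
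$|z|\le m_t$, which is bounded in $n$. Since $\hat C_i$ is constant given $A$, we
may replace $\gamma_0$ by $\gamma_1$. The covariance is then
\[
\E\big[(z-\E[z\mid A])\,\gamma_1^T(C_i-\hat C_i)\mid A\big],
\]
whose absolute value is at most $2m_t\|\gamma_1\|\,\E[\|C_i-\hat C_i\|\mid A]$.
\end{proof}

\subsection{The Gaussian Example}

We use one outside result, \citet[Theorem~5.2]{LR}. If an undirected graph has
independent edges, each of probability at most $p$, and $np\ge\log n$, then
$\|A-\E A\|\le K\sqrt{np}$ in operator norm, with probability at least $1-1/n$.

\begin{proof}[Proof of Proposition~\ref{prop:gauss}]
\underline{Part (a).} Write $p=p_n$, split the nodes into fixed halves $I$ and $J$,
and let $\Delta=A_{IJ}-\E[A_{IJ}\mid C]$. With probability tending to one,
\[
\|\Delta\|_F^2\ge cn^2p,\qquad \|\Delta\|^2\le Knp,\qquad
\text{all degrees are at most }Knp.
\]
The first holds because each edge between the halves contributes at least
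$(1-\max w^0)^2$; the second is the result just quoted; the third is Chernoff's
bound. Let $s_j$ denote the $j$th largest singular value. From
$\|\Delta\|_F^2\le j\|\Delta\|^2+ns_j(\Delta)^2$ we get $s_j(\Delta)^2\ge cnp/2$ for
$j=\lfloor cn/(2K)\rfloor$. As $\E[A_{IJ}\mid C]$ has rank at most $k$, we have
$s_{j-k}(A_{IJ})\ge s_j(\Delta)$. Dividing by the degrees, and decreasing $c$,
\begin{equation}
s_m(W_{IJ})^2\ge c/(np),\qquad m=\lceil cn\rceil. \label{eq:singular}
\end{equation}

Fix any $A$ satisfying \eqref{eq:singular}, and condition also on $C$, $\mu$ and
$\xi_I$. On the rows in $I$, the $k+1$ controls are now fixed, while $Z_I$ is
Gaussian with covariance $\tau^2W_{IJ}W_{IJ}^T$. So $\mathbb{R}^I$ has a subspace of
dimension $q=m-k-1$, orthogonal to the controls, on which this covariance is at
least $v=c\tau^2/(np)$. The projection of $Z_I$ on that subspace has squared length
at most $S$, and is distributed as an $N(0,v\,\Id)$ vector plus an independent one.
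A non-central $\chi^2$ variable stochastically dominates a central one, so $S$
dominates $v\chi^2_q$. Thus $S>0$ almost surely, and
$\E[1/S\mid A,C]\le1/(v(q-2))\le Kp$. If $p\to0$, then $S\to\infty$ in probability,
and Theorem~\ref{thm:blocks}(iii) applies.

\underline{Part (b).} By (a) and the first inequality in \eqref{eq:bias}, it is
enough to show that $\E[\sqrt M\mid A]\le K\pi(A)$ with probability tending to one.
Let $Q$ be the conditional law of the labeling given $A$. At most $k!$ labelings
match $\hat C$, and each can be made not to match by moving one node, which changes
its mass under $Q$ by a factor of at most $e^{Kn}$. Hence $\pi(A)\ge e^{-Ln}$ for a
constant $L>0$.

Let $\ell^*$ be the true labeling, and let $R(\ell)$ count the pairs whose tie
probabilities differ under $\ell$ and $\ell^*$. The ratio of prior probabilities is
at most $e^{Kn}$, and two distinct Bernoulli laws have Hellinger affinity less than
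one, so
\[
\E[Q(\ell)\mid\ell^*]\le\E\big[\sqrt{Q(\ell)/Q(\ell^*)}\mid\ell^*\big]
\le e^{Kn-cR(\ell)}.
\]
Sum over at most $k^n$ labelings and apply Markov's inequality. For a large enough
constant $L'$, we get $Q\{R>L'n\}\le e^{-Ln}/\sqrt n$ with probability tending to
one.

Also with probability tending to one, $\hat C$ matches $\ell^*$ and every true
community has at least $cn$ nodes. Suppose so, and let $R(\ell)\le L'n$. Call a node
{\em heavy} if it lies in at least $cn/3$ of the counted pairs; at most $6L'/c$
nodes are heavy. If $i$ and $i'$ lie in different true communities, then their true
tie probabilities differ towards all other members of some community, since the
rows of $w^0$ are distinct. If $\ell$ gives $i$ and $i'$ the same label, one of them
must therefore be heavy. So, away from the heavy nodes, the $k$ true communities
receive disjoint non-empty sets of labels, and hence one label each. Thus $\ell$
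matches $\hat C$ except at $6L'/c$ nodes at most, and
\[
\E[\sqrt M\mid A]\le\sqrt{6L'/c}\;\pi(A)+\sqrt n\,Q\{R>L'n\}\le K\pi(A).
\]

\underline{Part (c).} With probability tending to one, every degree $d_i$ is at
least $cn$. Then
$\E[S\mid A]\le\E[\|W\xi\|^2\mid A]=\tau^2\sum_i1/d_i\le K$, so $S=O_P(1)$. By
\eqref{eq:identity}, given $\F$ and $S>0$, the estimate is Gaussian with variance
$1/S$, whence $\Pr(|\hat\beta-\beta|\le x\mid\F)\le x\sqrt S$. For small enough
$x>0$, it follows that $\Pr(|\hat\beta-\beta|\le x)\le1/2$ for all large $n$.
\end{proof}

\end{document}
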